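\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Three-coloring triangle-free graphs on surfaces in linear time. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kr\'al' and Thomas proved that $3$-colorability of a triangle-free graph on a fixed surface can be decided in linear time, even when a bounded number of vertices are precolored. We give a short derivation of this theorem from their earlier results on critical graphs and on quadrangulations.
\end{abstract}

\section{Introduction}

Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem~\cite{grotzsch}. Every other surface without boundary carries infinitely many triangle-free graphs that are \emph{$4$-critical}, that is, minimal with no $3$-coloring. Gimbel and Thomassen~\cite{gimbel} asked whether $3$-colorability of triangle-free graphs on a fixed surface can nevertheless be tested in polynomial time. Dvo\v{r}\'ak, Kr\'al' and Thomas answered this question in a series of papers, using two main results. The first says that critical graphs have few long faces (the terminology is recalled in Section~\ref{sec-def}).

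\begin{theorem}[{\cite[Theorem~1.3]{part4}}]\label{thm-crit}
There is a constant $\kappa$ such that every $4$-critical graph $H$ embedded in a surface of Euler genus $g$ satisfies
$$\sum_{\text{$f$ face of $H$}}(|f|-4)\le\kappa(g+t+c-1),$$
where $t$ counts the triangles of $H$ and $c$ counts its $4$-cycles that are not the boundary of a $2$-cell face.
\end{theorem}

The second handles graphs with no long faces.

\begin{theorem}[{\cite[Theorem~1.3]{part6}}]\label{thm-quad}
Fix a surface $\Sigma$ and an integer $k$. Given a quadrangulation of $\Sigma$ with at most $k$ boundary vertices and an assignment of colors to these vertices, one can decide in linear time whether the assignment extends to a $3$-coloring.
\end{theorem}

If all $4$-cycles bound faces, then guessing the long faces of a critical subgraph gives an algorithm whose exponent grows with the genus. The last paper of the series achieves linear time in general. Our purpose is to reprove its main result.

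\begin{theorem}[{\cite[Theorem~1.3]{part7}}]\label{thm-main}
Fix a surface $\Sigma$ and an integer $k$. Given
\begin{itemize}
\item a triangle-free graph $G$ embedded in $\Sigma$, with at most $k$ vertices in the boundary of $\Sigma$, and
\item an assignment $\psi$ of colors from $\{1,2,3\}$ to these vertices,
\end{itemize}
one can decide in linear time whether $\psi$ extends to a $3$-coloring of $G$.
\end{theorem}

The proof in~\cite{part7}, the only one we know of, prunes $G$ until it is nearly a quadrangulation or contains a heavy ``free'' set of faces. It needs a system of face weights, a dynamic data structure for short closed walks of given homotopy, a decomposition along essential subgraphs, and separate algorithms for disks, cylinders and boundary-linked graphs. We use none of these, and no lemma of~\cite{part7}.

Our observation is that a critical subgraph need not be located. Its long faces outline a subgraph of bounded size that cuts $G$ into quadrangulations and strictly simpler instances. This property does not mention colorings, and a standard layering argument finds a subgraph having it. If there is none, then $\psi$ extends. If there is one, we cut along it and recurse, whether or not it came from a critical subgraph. This works when all $4$-cycles bound faces, and one greedy procedure reduces the problem to that case.

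Besides Theorems~\ref{thm-crit} and~\ref{thm-quad}, we take from the series only a fact about the disk, Theorem~\ref{thm-disk}. All three are also inputs of the original proof. Cutting, precoloring and inducting on the surface is the method of~\cite{part6,part7}, and Lemma~\ref{lem-simpler} is a qualitative relative of the weight inequality in~\cite[Lemma~5.2]{part6}. Layering is due to Baker~\cite{baker}, and contraction of layers to Klein~\cite{klein}; see~\cite{dhm,robust} for extensions. Our use of it is closest to the way Kawarabayashi and Thorup~\cite{kt} find small cuts in graphs of bounded genus. Counting the faces inside short cycles to determine their nesting appears in Eppstein and Reed~\cite{er}.

Let us remark that we make no attempt to obtain practical constants; see Bang et al.~\cite{bang} for a more practical, superlinear alternative to Theorem~\ref{thm-quad} on orientable surfaces. The quadratic algorithm of~\cite[Section~5]{part7} that outputs a coloring calls Theorem~\ref{thm-main} as a black box, and we do not revisit it.

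Section~\ref{sec-def} collects the tools. Section~\ref{sec-seams} treats graphs whose $4$-cycles bound faces, and Section~\ref{sec-alg} completes the proof.

\section{Definitions and previous results}\label{sec-def}

Graphs are simple and colorings are proper. Surfaces are compact and connected. The boundary components of a surface are its \emph{cuffs}, and the surface is \emph{closed} if it has none. To \emph{patch} a cuff is to glue a disk onto it. We write $\chi$ for the Euler characteristic. The \emph{length} $|f|$ of a face is the total length of its boundary walks.

An embedding of $G$ is \emph{cellular} if all faces are $2$-cell (open disks) and every cuff is traced by a cycle of $G$, called a \emph{boundary cycle}. Throughout, $B$ is the union of the boundary cycles; it is null in a closed surface. A \emph{quadrangle} is a $2$-cell face whose boundary walk is a $4$-cycle, and a \emph{quadrangulation} is a cellularly embedded graph all of whose faces are quadrangles. We store embeddings as signed rotation systems, which can be converted to and from the polygonal representation of~\cite{part6,part7} in linear time.

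Let $\psi$ be a $3$-coloring of $B$. A graph $H\supseteq B$ is \emph{$\psi$-critical} if $\psi$ extends to every proper subgraph of $H$ containing $B$, but not to $H$. The vertices of such a graph outside $B$ have degree at least three. In the next statement, the bound on $|B|$ is due to Aksenov~\cite{aksenov}, and the bound on the faces is contained in~\cite[Corollary~5.3]{part4}; see also~\cite[Section~2]{dl}.

\begin{theorem}\label{thm-disk}
Let $H$ be a triangle-free graph in the disk with boundary cycle $B$. If $H$ is $\psi$-critical for some $\psi$, then $|B|\ge 6$ and all faces of $H$ have length at most $|B|-2$.
\end{theorem}

We also use three general tools.

\begin{theorem}[Eppstein~\cite{eppstein}]\label{thm-radius}
The tree-width of a connected graph is bounded by a function of its Euler genus and its radius.
\end{theorem}

\begin{theorem}[Courcelle's theorem~\cite{courcelle,als,bodlaender}]\label{thm-mso}
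Fix an integer $w$ and a monadic second-order formula $\Phi(X)$, which may quantify over sets of vertices and of edges and count modulo fixed integers. Given a vertex-labelled multigraph of tree-width at most $w$, one can in linear time find a vertex set $X$ satisfying $\Phi$, or report that there is none.
\end{theorem}

A \emph{bundle} is a set of paths of length two with the same ends.

\begin{theorem}[Chiba and Nishizeki~\cite{cn}]\label{thm-bundles}
Given a graph of bounded arboricity (in particular, of bounded genus), one can list in linear time a family of bundles, of linear total size, such that every $4$-cycle is the union of two paths from one bundle.
\end{theorem}

\section{Seams}\label{sec-seams}

Let $G$ be cellularly embedded in $\Sigma$. We call $G$ \emph{clean} if it is triangle-free and each of its $4$-cycles is a boundary cycle or bounds a quadrangle. A \emph{seam} is a subgraph $X$ of $G$, possibly null, that contains $B$ and has no vertex of degree less than two.

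Cutting $\Sigma$ along $X$ turns each face $h$ of $X$ into the interior of a surface $\Sigma_h$. This surface carries a cellularly embedded graph $G_h$, whose boundary cycles correspond to the boundary walks of $h$. A $3$-coloring of $X$ extends to $G$ if and only if, for every $h$, the coloring it induces on the boundary of $G_h$ extends to $G_h$.

\begin{lemma}\label{lem-cut}
Let $h$ be a face of a seam $X$. If $G$ is triangle-free, then $G_h$ is simple and triangle-free. If $G$ is clean, then so is $G_h$.
\end{lemma}
\begin{proof}
As $X$ has no vertex of degree one, the natural homomorphism $\theta:G_h\to G$ is injective on the edges at each vertex. Hence $G_h$ has no cycle of length less than four, and $\theta$ maps $4$-cycles to $4$-cycles. Let $G$ be clean, and let $C$ be a $4$-cycle of $G_h$ other than a boundary cycle. Some edge $e$ of $C$ has its image inside $h$, and so $\theta(C)$ bounds a quadrangle $q\subseteq h$. Both $C$ and the boundary of $q$ in $G_h$ are lifts of $\theta(C)$ through $e$, so they coincide by local injectivity.
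\end{proof}

We measure the complexity of $G$ by the pair
$$\mu(G)=\bigl(-\chi(\Sigma),\,|E(B)|\bigr),$$
and we order pairs lexicographically. This is a well-order, since $\chi\le 2$. Writing $\chi(h)=\chi(\Sigma_h)$, we have $\mu(G_h)=(-\chi(h),|h|)$. A seam is \emph{simplifying} if for each of its faces $h$, either $G_h$ is a quadrangulation or $\mu(G_h)<\mu(G)$.

Suppose that $G$ is clean and $H$ is a $\psi$-critical subgraph of $G$. Then $H$ is a seam. Call a face of $H$ \emph{special} if it is not a quadrangle of $G$. We show that the special faces are short in total, and that each is simpler than $G$.

\begin{lemma}\label{lem-short}
The total length of the special faces of $H$ is bounded by a function of $\Sigma$ and $\ell=|E(B)|$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\Sigma$ and $\ell$. If $B$ is null, let $H^+=H$. Otherwise, patch the cuffs, draw a triangle $x_1x_2x_3$ in one patch, and join each $v\in V(B)$ to the two vertices $x_i$ with $i\ne\psi(v)$. Route each of these $2\ell$ edges through its own handle, attached within the patches. With these additions $H$ is not $3$-colorable; let $H^+$ be a $4$-critical subgraph of the enlarged graph. Since $H$ is $\psi$-critical, $H^+$ contains every edge of $H$ outside $B$.

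Call a cycle of $H^+$ \emph{exceptional} if it has length at most four and does not bound a quadrangle of $G$. Such a cycle is a boundary cycle of $G$ or passes through some $x_i$. In the latter case, it has at most one vertex outside $V(B)\cup\{x_1,x_2,x_3\}$, and that vertex is a common neighbor of two vertices of $B$. As $G$ is clean, each of its edges lies in at most two $4$-cycles, so two vertices of $G$ have at most three common neighbors. Hence the number of exceptional cycles is bounded.

A $4$-cycle cannot bound faces of $H^+$ on both sides, since it would then be all of $H^+$. Therefore every face of $H^+$ of length at most four is a quadrangle of $G$ or is bounded by an exceptional cycle. Theorem~\ref{thm-crit} now shows that the faces of $H^+$ other than quadrangles of $G$ have bounded total length. An edge of $H^+$ incident with none of these faces has on both sides quadrangles of $G$ whose boundaries lie in $H$, so it is incident with no special face. Only the $\ell$ edges of $B$ remain to be counted.
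\end{proof}

\begin{lemma}\label{lem-simpler}
Every special face $h$ of $H$ satisfies $\mu(G_h)<\mu(G)$.
\end{lemma}
\begin{proof}
Draw a circle in $h$ close to each boundary walk of $h$. These circles divide $\Sigma$ into a copy of $\Sigma_h$ and surfaces $N_1,\ldots,N_m$, so that
$$\chi(\Sigma)=\chi(h)+\chi(N_1)+\cdots+\chi(N_m).$$
Each $N_j$ has one of the circles in its boundary and contains a non-null part $H_j$ of $H$. Since $H$ is critical, we may assume that $H_1$ is critical for the restriction of $\psi$, and that $H_j\subseteq B$ for $j\ge 2$. Thus $N_2,\ldots,N_m$ contain cuffs of $\Sigma$. By Gr\"otzsch's theorem, $N_1$ contains a cuff of $\Sigma$ or is non-planar. It follows that no $N_j$ is a disk. Hence $\chi(N_j)\le 0$ for all $j$, and $\chi(h)\ge\chi(\Sigma)$.

We may assume that equality holds, and we must show that $|h|<|E(B)|$. For $j\ge2$, the surface $N_j$ is now an annulus, and $H_j$ is a single boundary cycle, which is also the boundary walk of $h$ in $N_j$. The surface $N_1$ is an annulus containing one boundary cycle $B_1$, or a M\"obius band. In both cases $N_1$ has exactly one boundary circle in $h$. Patch this circle, and let $f$ be the face of $H_1$ containing the patch. Its boundary walk is the remaining boundary walk of $h$.

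If $N_1$ is an annulus, then $|f|<|B_1|$ by Theorem~\ref{thm-disk}, and so $|h|<|E(B)|$.

If $N_1$ is a M\"obius band, then $H_1$ is a $4$-critical graph in the projective plane. Each of its $4$-cycles bounds a quadrangle of $G$. This quadrangle is a face of $H$ other than $h$, so it lies in $N_1$ and differs from $f$. Theorem~\ref{thm-crit} with $g=1$ and $t=c=0$ gives $|f|=4$. The boundary of $f$ is then a $4$-cycle bounding faces of $H_1$ on both sides, a contradiction.
\end{proof}

\begin{corollary}\label{cor-seam}
For every surface $\Sigma$ and integer $\ell$ there is an integer $K$ with the following property. Let $G$ be clean in $\Sigma$, with $|E(B)|=\ell$. If some $3$-coloring $\psi$ of $B$ does not extend to $G$, then $G$ has a simplifying seam with at most $K$ edges.
\end{corollary}
\begin{proof}
Take a $\psi$-critical subgraph $H$, and let $X$ be the union of $B$ and the boundary walks of the special faces of $H$. Then $X$ is a seam, of bounded size by Lemma~\ref{lem-short}. Each face of $X$ is a special face of $H$, to which Lemma~\ref{lem-simpler} applies, or contains only quadrangles of $G$.
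\end{proof}

To find seams, we use the following version of contraction of layers. The \emph{layers} of a connected graph are the sets of vertices at equal distance from a fixed root.

\begin{lemma}\label{lem-layers}
Let $T$ be a loopless multigraph that triangulates a closed surface of Euler genus $g$. Let $p\ge 2$, and let $S$ be the union of the layers whose distance from the root lies in a given residue class modulo $p$. Contracting each component of $T[S]$ to a vertex yields a multigraph $T'$ of tree-width bounded in terms of $g$ and $p$.
\end{lemma}
\begin{proof}
Call the components of $T[S]$ \emph{rings} and those of $T-S$ \emph{slabs}. Let $R$ be the simple bipartite graph obtained by contracting all rings and all slabs. The contraction maps the cycle space of $T$ over $\mathbf{Z}_2$ onto that of $R$. It sends each facial triangle to zero, because a triangle meets at most one ring and at most one slab. Hence the cycle space of $R$ has dimension at most $g$, and $R-A$ is a forest for some set $A$ of at most $g$ rings.

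Consequently every cycle of $T'-A$, and thus every block, meets at most one slab. A slab and its adjacent rings lie in at most $p+1$ consecutive layers, so each block is a minor of the subgraph induced by that many consecutive layers. This subgraph has bounded tree-width by Theorem~\ref{thm-radius}: deleting the later layers and contracting the earlier ones to a vertex leaves a graph of radius at most $p+1$. Putting $A$ back increases the tree-width by at most $g$.
\end{proof}

Suppose that each face of $G$ carries one of three labels. The \emph{profile} of a seam is the multiset of triples $(\chi(h),|h|,L(h))$ over its faces $h$, where $L(h)$ is the set of labels occurring in $h$.

\begin{lemma}\label{lem-search}
Fix integers $g$ and $K$. Given a graph $G$ with labelled faces, cellularly embedded in a closed surface of Euler genus at most $g$, one can in linear time list the profiles of the seams with at most $K$ edges, together with one such seam for each profile.
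\end{lemma}
\begin{proof}
Let $T$ be the barycentric subdivision of the embedding. Its nodes are the vertices, edges and faces of $G$; give them weights $1$, $-1$ and $1$, respectively. A seam $X$ with at most $K$ edges is a set of at most $2K$ nodes, and its faces $h$ correspond to the components of $T-X$. The weight of such a component is $\chi(h)$, and the number of edges of $T$ joining it to edge-nodes of $X$ is $|h|$. Since $\Sigma_h$ has at most $K$ cuffs, $2-g-K\le\chi(h)\le 2$. Thus $\chi(h)$ is determined by its residue modulo $M=g+K+1$, and the number of possible profiles is bounded.

Let $p=2K+2$. The residues modulo $p$ partition the nodes into sets $S_0,\ldots,S_{p-1}$ as in Lemma~\ref{lem-layers}, and $X$ avoids one of them. Form $T_i$ by contracting the components of $T[S_i]$, keeping parallel edges. Record at each contracted node its total weight modulo $M$ and the set of labels it contains. The profile of a seam disjoint from $S_i$ can be read from $T_i$ exactly as from $T$. Hence the statement ``$X$ is a set of uncontracted nodes forming a seam with a given profile'' is expressed in $T_i$ by a formula as in Theorem~\ref{thm-mso}. As $T_i$ has bounded tree-width, it remains to apply that theorem for each $i$ and each possible profile.
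\end{proof}

We can now solve the problem for clean graphs.

\begin{theorem}\label{thm-clean}
Fix a surface $\Sigma$ and an integer $\ell$. Given a clean graph $G$ in $\Sigma$ with $|E(B)|=\ell$ and a $3$-coloring $\psi$ of $B$, one can decide in linear time whether $\psi$ extends to $G$.
\end{theorem}
\begin{proof}
We use induction on $(-\chi(\Sigma),\ell)$. Let $K$ be as in Corollary~\ref{cor-seam}. Patch the cuffs and label each face ``patch'', ``quadrangle'' or ``other''. A seam in the patched surface contains $B$ if and only if none of its faces contains both a patch and a face of another kind. So the profile tells us whether it is a simplifying seam of $G$ in $\Sigma$. By Lemma~\ref{lem-search}, we can find a simplifying seam $X$ with at most $K$ edges, if one exists. If none exists, then $\psi$ extends by Corollary~\ref{cor-seam}.

Otherwise, for every $3$-coloring of $X$ that agrees with $\psi$ and every face $h$ of $X$, test whether the induced precoloring extends to $G_h$. If $G_h$ is a quadrangulation, use Theorem~\ref{thm-quad}. If not, then $\mu(G_h)<\mu(G)$ and $G_h$ is clean by Lemma~\ref{lem-cut}, so the induction hypothesis applies. Since $|h|\le 2K$ and the genus of $\Sigma_h$ is at most that of $\Sigma$, this is a bounded number of calls to finitely many linear-time algorithms.
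\end{proof}

\section{Linear-time decision algorithm}\label{sec-alg}

It remains to remove the $4$-cycles that do not bound faces. Let $G$ be a triangle-free graph cellularly embedded in a closed surface of Euler genus at most $g$, and suppose that every $4$-cycle separates the surface. Fix a face $r$. The \emph{inside} of a $4$-cycle $C$ is the side not containing $r$, and the \emph{size} of $C$ is the number of faces of $G$ inside it. If another $4$-cycle $C'$ is drawn in the closure of the inside of $C$, then it misses the outside of $C$, which is connected and contains $r$. Hence the inside of $C'$ is contained in that of $C$, and $C'$ has smaller size.

To \emph{peel} $G$, start with $G'=G$, and call a $4$-cycle of $G'$ \emph{empty} if no edge of $G'$ lies inside it. While $G'$ has a non-empty $4$-cycle, choose one, say $C$, of smallest size. Output the subgraph $P$ of $G'$ formed by $C$ and everything inside it, and then delete from $G'$ everything inside $C$. At the end, output $G'$. The output graphs are the \emph{pieces}.

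The graph $G'$ and all pieces are connected. Each step deletes at least one edge, so the pieces have at most $5|E(G)|$ edges in total. By the choice of $C$, every $4$-cycle of a piece has a side containing no edge of that piece. Therefore \emph{every piece is clean} in the embedding defined by its inherited rotation system, which has Euler genus at most $g$.

\begin{lemma}\label{lem-peel}
For fixed $g$, peeling can be carried out in linear time. Moreover, one can test in constant time whether a given face of $G$ lies inside a given $4$-cycle.
\end{lemma}
\begin{proof}
Take a spanning tree of the dual of $G$, rooted at $r$, and number the faces in preorder. A face is inside $C$ if and only if its tree path to $r$ crosses $C$ an odd number of times. So the faces inside $C$ form the symmetric difference of at most four subtrees, each an interval of the numbering. This gives the membership test and the size of $C$ in constant time. Keeping the rotations of $G'$ as doubly linked lists, we can then test emptiness in constant time by inspecting the inner angles at the four vertices of $C$. We can also extract and delete the inside of $C$ by a search in time $O(|E(P)|)$.

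It remains to find the cycles $C$. Compute the bundles of Theorem~\ref{thm-bundles}. Store each as a cyclic list, ordered by the rotation at one of its two ends (one bucket sort does this for all bundles). When an edge is deleted, remove the paths containing it from their lists. A \emph{candidate} is the union of two paths at distance at most two in a current list. Each removal creates a bounded number of candidates, so only linearly many ever arise.

Every non-empty $4$-cycle $C$ of smallest size is a candidate. Indeed, write $C=Q\cup Q'$ for two paths of one list. Suppose that two further paths of the list lie inside $C$, in the order $Q,Q_1,Q_2,Q'$. Then $Q\cup Q_2$ is a smaller $4$-cycle with $Q_1$ inside it, a contradiction.

Place the candidates, as they arise, in buckets indexed by size. Scan the buckets in increasing order, discarding candidates that are empty or have lost an edge. Deletions never create a non-empty $4$-cycle, so the smallest size of such a cycle never decreases, and the scan never has to go back.
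\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We treat the components of $G$ separately and embed each by its rotation system. It thus suffices to give, for all $g$ and $k$, an algorithm for a triangle-free graph $G$ cellularly embedded in a closed surface of Euler genus at most $g$, where $\psi$ colors at most $k$ arbitrary vertices. We use induction on $g$, for all $k$ at once.

A non-separating $4$-cycle is the same as a seam with a single face $h$ of length eight, so Lemma~\ref{lem-search} finds one if it exists. In that case, patching the cuffs of $\Sigma_h$ embeds $G_h$ in a surface of smaller genus, and $G_h$ is triangle-free by Lemma~\ref{lem-cut}. For each $3$-coloring of the cycle that agrees with $\psi$, we apply the induction hypothesis to $G_h$, with at most $k+8$ precolored vertices. Hence we may assume that all $4$-cycles are separating.

A \emph{constraint} is an empty $4$-cycle together with a set of allowed $3$-colorings of it. At each precolored vertex $v$, attach a new $4$-cycle through $v$ that bounds a new face, and allow those of its colorings that give $v$ the color $\psi(v)$. Choose $r$ among the faces that are not new, and peel the resulting graph. We maintain a set of constraints on distinct cycles of $G'$ such that
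\begin{itemize}
\item[(a)] $\psi$ extends to $G$ if and only if $G'$ has a $3$-coloring obeying all the constraints, and
\item[(b)] the inside of each constrained cycle contains a new face or is not a disk.
\end{itemize}
The insides of the constrained cycles are distinct faces of $G'$, and those that are not disks have positive Euler genus. So by (b) there are at most $g+k$ constraints at any time.

Consider a step with cycle $C$ and piece $P$. Call a constraint \emph{inner} if the inside of its cycle is contained in the inside of $C$; Lemma~\ref{lem-peel} identifies these constraints. Their cycles lie in $P$, and the other constrained cycles survive the step. The union $X$ of $C$ and the inner cycles is a seam of bounded size in the clean graph $P$. By Lemma~\ref{lem-cut} and Theorem~\ref{thm-clean}, applied to the faces of $X$, we can determine in time $O(|E(P)|)$ which $3$-colorings of $X$ extend to $P$. This gives the set $\Psi$ of $3$-colorings of $C$ that extend to a $3$-coloring of $P$ obeying the inner constraints. Replace the inner constraints by $(C,\Psi)$, omitting the latter if $\Psi$ contains every $3$-coloring of $C$.

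This preserves (a). To check (b), suppose that the inside of $C$ is a disk containing no new face. Then there were no inner constraints, by (b). Every $3$-coloring of $C$ extends to $P$ by Theorem~\ref{thm-disk}, and so no constraint is created.

The last piece is $G'$ itself, and we test (a) for it in the same way, taking for $X$ the union of the constrained cycles. The pieces have linear total size, so the whole algorithm runs in linear time.
\end{proof}

\end{document}
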